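\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathcal{GL}(S)}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Rigidity of the space of geodesic laminations]{A short proof of the rigidity of the space of geodesic laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Charitos, Papadoperakis and Papadopoulos: apart from a few small surfaces, the homeomorphism group of the space of geodesic laminations with the Thurston topology is the extended mapping class group. The main tool is a test which reads off how a leaf spirals onto a closed geodesic from its crossings with two other leaves.
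\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a connected oriented surface of genus $g$ with $p$ punctures, other than a sphere with $p\leq 4$ or a torus with $p\leq 2$. It carries a complete finite-area hyperbolic metric. We write $\GL$ for the set of non-empty compact geodesic laminations on $S$, and $\mathcal T$ for the Thurston topology on this set (see \S\ref{s:def}). The extended mapping class group $\Gamma^*(S)$ acts on $(\GL,\mathcal T)$ by homeomorphisms $h_*$. Our purpose is to give a short proof of the following result of Charitos, Papadoperakis and Papadopoulos \cite{CPP}.

\begin{theorem}\label{main}
The map $h\mapsto h_*$ is an isomorphism from $\Gamma^*(S)$ onto the homeomorphism group of $(\GL,\mathcal T)$.
\end{theorem}

The proof in \cite{CPP} recognizes closed geodesics by computing the lengths of chains of sublaminations in maximal laminations. It then treats spiraling leaves by cases, according to the subsurface that contains them and the way they spiral. The closest later work is that of Ohshika and Papadopoulos \cite{OP}, who prove the analogous theorem on closed surfaces for another non-Hausdorff topology. They recognize closed geodesics more quickly, divide spiraling leaves into coherent and incoherent ones, and settle genus two by means of auxiliary laminations and moves between pants decompositions. Genus two does need an argument of its own. The arXiv version of \cite{CPP} asserts that a homeomorphism fixing all multicurves is the identity, and this fails for the hyperelliptic involution.

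We keep the plan of \cite{CPP}, which goes from the complex of curves to finite laminations and then uses their density, and we quote the same classical theorems. From \cite{OP} we take the use of annular neighborhoods to recognize closed geodesics, and of iterated Dehn twists to produce fixed laminations. Both papers confine a leaf to a pair of pants and compare it with auxiliary leaves. Lemma \ref{top} is general topology, for which we claim no novelty; see Matsuzaki \cite{Mat} for a comparison of the two topologies involved. The induction on generators that we use in genus two is Putman's trick \cite{Put}.

The simplification comes from working with \emph{loops}, that is, leaves whose two ends spiral onto the same side of one closed geodesic. Loops come in pairs, and such a pair detects the side and the direction of spiraling of another leaf (Corollary \ref{test}). This one test deals with coherent leaves, incoherent leaves and genus two. No maximal laminations and no counting of leaves are needed, and the only approximation we construct is by twisting about a single curve. In \S\ref{s:action} we reduce to a homeomorphism that keeps each spiraling leaf in its pair of pants. In \S\ref{s:proof} we show that such a homeomorphism is the identity.

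\section{Definitions and preliminary results}\label{s:def}

A \emph{lamination} is a non-empty compact union of disjoint simple complete geodesics of $S$, its \emph{leaves}. It is \emph{finite} if it has finitely many leaves, and \emph{minimal} if it contains no other lamination. A \emph{curve} is a simple closed geodesic, and a \emph{multicurve} is a non-empty union of disjoint curves. Two geodesics, or two laminations, \emph{cross} if they meet transversely somewhere.

The \emph{Thurston topology} $\mathcal T$ is generated by the sets $\{\Lambda\in\GL:\Lambda\cap V\neq\emptyset\}$, with $V$ open in $S$. We also use the Hausdorff distance $d_H$ between compact subsets of $S$. Besides elementary surface topology, for which we refer to \cite{FM}, we need the next two theorems.

\begin{theorem}[{\cite[\S I.4.1, I.4.2.8, I.4.2.14]{CEG}}]\label{classical}
\leavevmode
\begin{enumerate}
\item[(I)] The metric space $(\GL,d_H)$ is compact.
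\item[(II)] A lamination is finite if and only if all its minimal sublaminations are curves. In that case each end of each non-closed leaf spirals onto a closed leaf.
\item[(III)] Finite laminations are dense in $(\GL,d_H)$.
\end{enumerate}
\end{theorem}

In \cite{CEG} leaves may also run out the cusps. This makes no difference: the compact laminations are those which miss a fixed system of short horocycles, and they form an open and closed subset of the larger space.

The complex of curves $\mathcal C(S)$ has the curves as vertices and the multicurves as simplices.

\begin{theorem}[Ivanov, Korkmaz, Luo \cite{Iv,Ko,Luo}]\label{IKL}
The homomorphism $\Gamma^*(S)\to\operatorname{Aut}\mathcal C(S)$ is onto. Its kernel is trivial unless $(g,p)=(2,0)$, in which case it is generated by the hyperelliptic involution $\iota$.
\end{theorem}

The description of the kernel goes back to Birman and Viro; see \cite[\S1]{Luo}.

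\medskip

A \emph{spiral} is a non-closed leaf $\ell$ of a finite lamination. Its closure $\overline\ell$ consists of $\ell$ and one or two \emph{limit curves}. A geodesic that crosses a limit curve of $\ell$ also crosses $\ell$. Hence two spirals, or a spiral and a curve, cross exactly when their closures do.

We recall the usual description of spirals by arcs. Let $S_C$ be the surface obtained by cutting $S$ along a multicurve $C$. Each curve of $C$ gives two boundary components of $S_C$, called its \emph{sides}. An \emph{arc} of $S_C$ is a simple geodesic segment perpendicular to the boundary at both endpoints. Each isotopy class of essential simple paths with endpoints sliding on the boundary contains exactly one arc, and arcs are in minimal position.

The universal cover of a component of $S_C$ is a convex subset of $\mathbb H^2$. With the boundary orientation, each of its boundary lines has a positive and a negative ideal endpoint. A \emph{signed arc} is an arc together with a sign for each side that it meets. A lift of the arc joins two boundary lines. To \emph{spin} the signed arc, take the geodesic joining the ideal endpoints of these lines that have the prescribed signs, and project it to $S$.

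\begin{lemma}\label{spin}
Spinning is a bijection from the signed arcs of $S_C$ to the spirals in $S-C$ whose limit curves belong to $C$. Two such spirals cross if and only if their arcs cross or they have opposite signs on a common side.
\end{lemma}

\begin{proof}
A geodesic of $S-C$ whose two ends spiral onto $C$ lifts to a line joining ideal endpoints of two distinct boundary lines. It is therefore encoded by the projection of their common perpendicular, with a sign at each end. Consider two such geodesics, possibly equal.

Suppose that two of their ends have opposite signs on the same side. In the upper half-plane, lift this side to the line $(0,\infty)$ and the geodesics to lines $(x,\infty)$ and $(0,y)$ with $x,y>0$. After moving the second one by a covering translation along $(0,\infty)$ we have $y>x$, so the geodesics cross.

Otherwise at most one ideal endpoint of each boundary line is used. Two lifts then cross exactly when they involve four distinct boundary lines forming two linked pairs, that is, exactly when the two perpendiculars cross. For one geodesic this gives the first assertion, and for two it gives the second.
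\end{proof}

The arc and the signs of a spiral $\ell$ do not depend on $C$. We let $E(\ell)$ be the set of pairs $(b,\e)$ such that $\ell$ has an end on the side $b$ with sign $\e$. An arc $\alpha$ is \emph{based at} $b$ if both its endpoints lie on $b$. It then gives two spirals $\alpha^+$ and $\alpha^-$, its \emph{loops}. They provide the test announced in the introduction.

\begin{corollary}\label{test}
Let $\alpha$ be an arc based at $b$, let $\e$ be a sign and let $\ell$ be a spiral.
\begin{enumerate}
\item If $\ell$ crosses $\alpha^{-\e}$ but not $\alpha^{\e}$, then $(b,\e)\in E(\ell)$.
\item The converse holds if $\alpha$ crosses neither the arc nor the limit curves of $\ell$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases the limit curves of $\ell$ and $\alpha^\e$ form a multicurve $C$, and both $\alpha$ and the arc of $\ell$ are arcs of $S_C$. Apply Lemma \ref{spin}.
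\end{proof}

A \emph{pair of pants} is a component $P$ of the complement of a multicurve which is homeomorphic to a thrice-punctured sphere. Thus $P$ is open, each of its three ends is a cusp or a side, and its frontier $\partial P$ is a multicurve. It contains no curve. Any two of its sides, distinct or not, are joined by exactly one arc in $P$. The arc based at a side $b$ separates the other two ends of $P$. It crosses the arcs based at the other sides and misses those joining $b$ to another side.

In $S_C$, a regular neighborhood of the union of an arc $\alpha$ and the sides that it meets is a three-holed sphere. Straightening its boundary gives the unique pair of pants $P(\alpha)$ of which $\alpha$ is an arc. If $\alpha$ is the arc of a spiral $\ell$, we put $P(\ell)=P(\alpha)$, so that $\ell\subset P(\ell)$. We shall use two properties.
\begin{enumerate}
\item[(P1)] \emph{A spiral $\ell$ is determined by $P(\ell)$ and $E(\ell)$.} Indeed, these determine its arc and its signs.
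\item[(P2)] \emph{A curve crosses $\ell$ if and only if it meets $P(\ell)$.} Indeed, a curve that does not cross $\ell$ can be isotoped off the above neighborhood. So it does not cross $\partial P(\ell)$, and it misses $P(\ell)$. The other implication is clear.
\end{enumerate}

The last preliminary result is a standard limit of Dehn twists.

\begin{lemma}\label{twist}
Let $\gamma$ be a curve, and let $\alpha_1,\alpha_2$ be disjoint arcs of $S_\gamma$ based at opposite sides of $\gamma$. For each sign $\e$, the lamination $\gamma\cup\alpha_1^\e\cup\alpha_2^\e$ is a $d_H$-limit of curves.
\end{lemma}

\begin{proof}
Slide the endpoints so that $\alpha_1\cup\alpha_2$ closes up in $S$. The result forms no bigon with $\gamma$, so it is isotopic to a curve $c$ that crosses $\gamma$ twice. Let $c_n$ be the curve obtained from $c$ by $n$ Dehn twists about $\gamma$, to the left if $\e=+$ and to the right if $\e=-$. It is cut by $\gamma$ into two segments, homotopic to $\alpha_1$ and $\alpha_2$.

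Let a lift of $\alpha_1$ join the lifts $L_1,L_2$ of $\gamma$, and let $x_i$ be the endpoint of $L_i$ of sign $\e$. A lift of $c$ crosses four consecutive lifts $K_1,L_1,L_2,K_2$ of $\gamma$. The corresponding lift of $c_n$ crosses $\tau_1^nK_1,L_1,L_2,\tau_2^nK_2$, where $\tau_i$ generates the stabilizer of $L_i$ and has $x_i$ as attracting point. The lines $\tau_i^nK_i$ shrink to $x_i$, so these lifts of $c_n$ converge to the lift $(x_1,x_2)$ of $\alpha_1^\e$. Their points on $L_i$ tend to $x_i$. By convexity, their segments between $L_1$ and $L_2$ therefore lie within a distance of $(x_1,x_2)$ that tends to $0$. The same holds for $\alpha_2$. Hence $c_n$ converges to the closure of $\alpha_1^\e\cup\alpha_2^\e$.
\end{proof}

\section{On the action of a homeomorphism on curves and spirals}\label{s:action}

From now on $f$ is a homeomorphism of $(\GL,\mathcal T)$.

\begin{lemma}\label{top}
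The maps $f$ and $f^{-1}$ preserve inclusion and are continuous for $d_H$.
\end{lemma}

\begin{proof}
Let $\Lambda_n\to\Lambda$ for $d_H$. Then
\begin{equation}\label{limits}
\Lambda_n\to M \text{ for }\mathcal T\quad\Longleftrightarrow\quad M\subset\Lambda .
\end{equation}
Indeed, an open set that meets $\Lambda$ meets $\Lambda_n$ for large $n$, whereas a small ball about a point of $M-\Lambda$ misses $\Lambda_n$ for large $n$. Applied to constant sequences, \eqref{limits} shows that $f$ and $f^{-1}$ preserve inclusion.

Now let $M$ be the $d_H$-limit of a subsequence of $f(\Lambda_n)$. Along this subsequence, $f(\Lambda_n)\to f(\Lambda)$ and $\Lambda_n\to f^{-1}(M)$ for $\mathcal T$. By \eqref{limits}, $f(\Lambda)\subset M$ and $f^{-1}(M)\subset\Lambda$, so $M=f(\Lambda)$. By compactness, $f(\Lambda_n)\to f(\Lambda)$ for $d_H$. The same applies to $f^{-1}$.
\end{proof}

Two laminations have a common upper bound for inclusion exactly when they do not cross, and their union is then the least upper bound. So $f$ preserves crossing, non-crossing, and unions of laminations that do not cross.

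\begin{corollary}\label{curves}
There is $h\in\Gamma^*(S)$ such that $h_*^{-1}\circ f$ fixes every curve.
\end{corollary}

\begin{proof}
A curve is minimal. It is also isolated for $d_H$, because a thin annulus around it contains no other complete geodesic. Conversely, an isolated lamination is finite by Theorem \ref{classical}(III), so it is a curve if it is minimal. By Lemma \ref{top}, $f$ therefore permutes the curves and induces an automorphism of $\mathcal C(S)$. Apply Theorem \ref{IKL}.
\end{proof}

Suppose that $f$ fixes every curve, and hence every multicurve. Let $\ell$ be a spiral and let $C$ be the union of its limit curves. The proper sublaminations of $\overline\ell$ are the multicurves contained in $C$, so the same is true of $f(\overline\ell)$. Thus $f(\overline\ell)$ is finite by Theorem \ref{classical}(II), and a leaf of it outside $C$ is dense in it. That is, $f(\overline\ell)$ is the closure of a spiral, which we denote by $f(\ell)$. In this way $f$ permutes the spirals, preserving limit curves, crossing and non-crossing.

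\begin{proposition}\label{pants}
Suppose that $f$ fixes every curve. If $(g,p)\neq(2,0)$, then $P(f(\ell))=P(\ell)$ for every spiral $\ell$. If $(g,p)=(2,0)$, then either $f$ or $\iota_*\circ f$ has this property.
\end{proposition}

\begin{proof}
By (P2), the same curves meet $P=P(\ell)$ and $P'=P(f(\ell))$. In particular a curve $\delta$ of $\partial P$ misses $P'$. If $\delta$ were not in $\partial P'$, there would be a curve crossing $\delta$ and disjoint from $\partial P'$, and it would meet $P$ but not $P'$. By symmetry, $\partial P=\partial P'$. If $P\neq P'$, each curve of $\partial P$ has $P$ on one side and $P'$ on the other, so $S=P\cup\partial P\cup P'$. According as $\partial P$ has one, two or three components, $(g,p)$ is $(0,4)$, $(1,2)$ or $(2,0)$. The first two are excluded, and the first assertion follows.

Let $(g,p)=(2,0)$. Call a pair of pants $P$ a \emph{half} if $\partial P$ consists of three curves. The involution $\iota$ preserves the orientation of $S$ and reverses that of each non-separating curve, so it exchanges the two sides of such a curve. Hence the other component of $S-\partial P$ is $\iota P$. By the previous paragraph we need only consider spirals lying in halves, and $f$ sends a spiral of a half $P$ into $P$ or $\iota P$.

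By Lemma \ref{spin}, any two distinct loops in $P$ cross, and every spiral in $P$ crosses a loop in $P$. No spiral in $P$ crosses one in $\iota P$. So $f$ sends all the spirals of $P$ into the same half $f(P)\in\{P,\iota P\}$. We write $D_d$ for the Dehn twist about a curve $d$.

\smallskip
\noindent\emph{Claim. Suppose that $f(P)=P$, and that $d$ misses one curve $\gamma$ of $\partial P$ and crosses each of the other two once. Then $f(Q)=Q$ for $Q=D_d^{\pm1}P$.}

\smallskip
\noindent\emph{Proof of the Claim.} Let $b$ be the side of $\gamma$ facing $P$ and $Q$, and let $\alpha$ and $\beta=D_d^{\pm1}\alpha$ be the arcs of $P$ and $Q$ based at $b$. Since $d$ crosses $\alpha$ once, $\beta$ can be pushed off $\alpha$. By Corollary \ref{test}(2), $\beta^+$ crosses exactly one of $\alpha^+,\alpha^-$. These two loops are permuted by $f$, being the only spirals in $P$ whose sole limit curve is $\gamma$. So $f(\beta^+)$ also crosses exactly one of them, and it has an end on $b$ by Corollary \ref{test}(1). As $b$ is not a side of $\iota Q$, the Claim follows.

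\smallskip
Take a chain of curves $c_1,\dots,c_5$, so that consecutive ones cross once and the others are disjoint. The twists $D_{c_i}$ generate the orientation-preserving mapping class group \cite[\S4.4]{FM}, which is transitive on halves. Let $P_0$ be a half bounded by $c_1\cup c_3\cup c_5$. Replacing $f$ by $\iota_*\circ f$ if necessary, assume that $f(P_0)=P_0$. If $f$ fixes the half $\varphi P_0$, then it fixes
\[
\varphi D_{c_i}^{\pm1}P_0=D_{\varphi(c_i)}^{\pm1}\varphi P_0 .
\]
Indeed, this half is $\varphi P_0$ when $i$ is odd, and the Claim applies when $i$ is even. By induction on the word length of $\varphi$, $f$ fixes every half.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

We begin with surjectivity. By Corollary \ref{curves} and Proposition \ref{pants}, after composing $f$ with a mapping class we may assume that $f$ fixes every curve and that $P(f(\ell))=P(\ell)$ for every spiral $\ell$. The same then holds for $f^{-1}$. We must show that $f$ is the identity.

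Call an arc based at a side \emph{fixed} if $f$ fixes each of its two loops. We use Corollary \ref{test} in the following form.
\begin{enumerate}
\item[$(*)$] \emph{Let $(b,\e)\in E(\ell)$. If some fixed arc $\alpha$ based at $b$ crosses neither the arc nor the limit curves of $\ell$, then $(b,\e)\in E(f(\ell))$.}
\end{enumerate}
Indeed, $\ell$ crosses $\alpha^{-\e}$ but not $\alpha^\e$, and so the same is true of $f(\ell)$. Below, $b'$ denotes the side opposite to $b$.

\medskip
\noindent\emph{Claim 1. An arc $\alpha$ based at $b$ is fixed if $b'$ is not a side of $P(\alpha)$.}

\smallskip
\noindent\emph{Proof of Claim 1.} Let $\gamma$ be the curve with sides $b,b'$. Extend $\partial P(\alpha)$ to a pants decomposition. The pair of pants adjacent to $b'$ is different from $P(\alpha)$; let $\beta$ be its arc based at $b'$. By Lemmas \ref{twist} and \ref{top}, $f$ fixes the lamination $\gamma\cup\alpha^\e\cup\beta^\e$ for each sign $\e$. So $f(\alpha^\e)$ is a leaf of this lamination. It lies in $P(\alpha)$, hence it is $\alpha^\e$.

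\medskip
\noindent\emph{Claim 2. The map $f$ fixes every spiral $\ell$ that has a single limit curve $\gamma$.}

\smallskip
\noindent\emph{Proof of Claim 2.} If only one side of $\gamma$ is a side of $P(\ell)$, then $\ell$ is a loop and Claim 1 applies. Suppose that both are, and let $(b,\e)\in E(\ell)$. The arc of $P(\ell)$ based at $b$ cuts $S_\gamma$ into two pieces. One is a closed annulus containing $b'$ and the arc of $\ell$. The other is a surface $Y$ of genus $g-1$ with $p$ punctures and one boundary component.

By our assumption on $S$, the surface $Y$ is neither a disc nor a once-punctured disc. So it contains a simple path with endpoints on $b$ that does not cut a disc off $Y$. This path cuts off from $S_\gamma$ neither a disc nor an annulus containing $b'$. It is therefore isotopic to an arc $\alpha$ based at $b$ such that $b'$ is not a side of $P(\alpha)$. This arc is fixed by Claim 1, and it does not cross the arc of $\ell$.

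Now $(*)$ gives $E(\ell)\subset E(f(\ell))$. The same argument for $f^{-1}$ and $f(\ell)$ gives the reverse inclusion. By (P1), $f(\ell)=\ell$.

\medskip
\noindent\emph{Claim 3. The map $f$ fixes every spiral $\ell$ that has two limit curves.}

\smallskip
\noindent\emph{Proof of Claim 3.} For $(b,\e)\in E(\ell)$, the arc of $P(\ell)$ based at $b$ is fixed by Claim 2, and it crosses neither the arc nor the limit curves of $\ell$. So $E(\ell)\subset E(f(\ell))$ by $(*)$. Equality holds because $E(\ell)$ has two elements, and $f(\ell)=\ell$ by (P1).

\medskip
A finite lamination is a finite union of curves and closures of spirals, so $f$ fixes it. By Theorem \ref{classical}(III) and Lemma \ref{top}, $f$ is the identity. This proves surjectivity.

For injectivity, let $h_*$ be the identity. By Theorem \ref{IKL}, either $h$ is trivial, or $(g,p)=(2,0)$ and $h=\iota$. The latter is impossible, since $\iota$ carries a spiral lying in a half $P$ into the disjoint half $\iota P$. Theorem \ref{main} is proved. \qed

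\begin{remark}
The topology $\mathcal T$ was used only in Lemma \ref{top}. For the left Hausdorff convergence studied in \cite{OP}, the equivalence \eqref{limits} holds with the inclusion reversed, and Lemma \ref{top} follows in the same way. So the argument also proves the main theorem of \cite{OP}, and extends it to the punctured surfaces considered here.
\end{remark}

\end{document}
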